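\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of lossless estimates]{A short proof of the lossless Strichartz and spectral projection estimates on asymptotically hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lossless Strichartz and spectral projection estimates of Huang, Sogge, Tao and Zhang on negatively curved even asymptotically hyperbolic surfaces. The new ingredient is a dispersive estimate which holds up to logarithmic times, modulo an error that is small on $L^2$. It follows from Parseval's identity, the Cauchy--Schwarz inequality and a count of geodesics. Longer times are handled by shifting a contour in the known resonance-free strip.
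\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the two main theorems of Huang, Sogge, Tao and Zhang \cite{HSTZ}. We write $H=-\Delta_g$ and $P=\sqrt H$. The first theorem concerns the Schr\"odinger propagator $e^{-it\Delta_g}=e^{itH}$.

\begin{theorem}\label{thm1}
Suppose that $(M,g)$ is a negatively curved even asymptotically hyperbolic surface, and that $2\le q<\infty$ and $\frac1p+\frac1q=\frac12$. Then
\begin{equation}\label{str}
\|e^{itH}u_0\|_{L^p(I;L^q(M))}\le C_q\|u_0\|_{L^2(M)}
\end{equation}
for $I=[0,1]$. If the bottom of the continuous spectrum is not a resonance and $u_0$ is orthogonal to the $L^2$ eigenfunctions of $H$, then \eqref{str} also holds for $I=\R$.
\end{theorem}

The hypotheses are recalled in \S2. They include all convex cocompact hyperbolic surfaces. Without trapping, these estimates are due to Bouclet \cite{Bouclet} and Chen \cite{Chen}. Burq, Guillarmou and Hassell \cite{BGH} allowed trapping under a pressure condition, and showed that the essential point is to have lossless estimates up to logarithmic times. J.~Wang \cite{JWang} treated all convex cocompact hyperbolic surfaces with an arbitrarily small loss of derivatives.

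The second theorem concerns spectral projections. Set $\mu(q)=\max\{\frac14-\frac1{2q},\frac12-\frac2q\}$.

\begin{theorem}\label{thm2}
If $(M,g)$ is a negatively curved even asymptotically hyperbolic surface and $2<q\le\infty$, then
\begin{equation}\label{spec}
\|\one_{[\la,\la+\delta]}(P)\|_{L^2(M)\to L^q(M)}\le C_q\la^{\mu(q)}\delta^{1/2},\qquad \la\gg1,\quad 0<\delta\le1.
\end{equation}
\end{theorem}

Here the nontrapping case is due to Chen and Hassell \cite{CH}. Anker, Germain and L\'eger \cite{AGL} treated convex cocompact hyperbolic surfaces with a loss of $\la^\varepsilon$.

The proof in \cite{HSTZ} has two parts. First, log-scale estimates are obtained by the method of \cite{BS19,HSp,HSst}. This uses a second microlocalization, Whitney decompositions as in \cite{TVV}, and the bilinear oscillatory integral theorem of Lee \cite{Lee}. Second, these estimates are glued to those of \cite{Bouclet,Chen,CH}, by means of local smoothing, an auxiliary nontrapping surface, and microlocal $L^2\to L^q$ resolvent estimates. The later extensions by Z.~Zhang \cite{ZZhang} and W.~Wang \cite{WWang} to other kinds of ends build on the same scheme. The recent log-scale results of C.~Zhang \cite{CZhang} also use the microlocal bilinear method.

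We shall need none of these tools. The first part is replaced by the theorem below, which treats both problems at once. Fix $\psi\in C_0^\infty((-1,1))$ and $\beta\in C_0^\infty((1/2,2))$. For an integer $j\ge3$, let $K_j$ be either of the following operators on an $n$-dimensional space $X$:
\begin{align}
K_jf&=\int\psi(t-j)e^{i\la t}\cos(tP)f\,dt, && X=M,\quad n=2,\tag{W}\\
K_jf(\cdot,t)&=\int_0^1\beta(P/\la)e^{i(j+t-s)H/\la}f(\cdot,s)\,ds, && X=M\times[0,1],\quad n=3.\tag{S}
\end{align}
By bounded geometry we mean positive injectivity radius, together with bounds on the curvature and each of its derivatives.

\begin{theorem}\label{thm3}
Let $(M,g)$ be a complete surface of bounded geometry with curvature at most $-\kappa^2$, where $\kappa>0$. There is $c>0$ such that, for $\la\gg1$ and $3\le j\le c\log\la$,
\begin{equation}\label{key}
|\langle K_jf,h\rangle|\lesssim\la^{\frac{n-1}2}e^{-cj}\|f\|_1\|h\|_1+\la^{-c}\|f\|_2\|h\|_2.
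\end{equation}
Moreover, for each $2<q<\infty$ there is $c_q>0$ such that
\begin{equation}\label{keyq}
\|K_j\|_{L^{q'}(X)\to L^q(X)}\lesssim\la^{(n-1)(\frac12-\frac1q)}e^{-c_qj},\qquad 3\le j\le c_q\log\la.
\end{equation}
The constants are uniform for $\psi$ in a bounded subset of $C_0^\infty((-1,1))$.
\end{theorem}

Let us explain the idea. The kernel of $K_j$ is a sum over exponentially many geodesics, each with weight $O(\la^{(n-1)/2}e^{-cj})$. Without a pressure condition we cannot afford to add up these weights. On a cell slightly smaller than $\la^{-1/2}$, however, each term is a plane wave, and it matters only if the corresponding Fourier coefficient of $h$ is large. Up to a small $L^2$ error, the large coefficients point in few directions, because the plane does not contain three mutually orthogonal directions. A few geodesics rarely cross. As a result, only $O(j)$ terms matter for most pairs of cells.

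To replace the second part, we show that the kernel of the spectral measure is polynomially bounded in a complex strip, uniformly on $M\times M$. Times beyond $C\log\la$ are then negligible on all of $M$, and there is nothing to glue. As in \cite{HSTZ}, the one deep input is the spectral gap theorem of Bourgain and Dyatlov \cite{BD} and Tao \cite{Tao}. That paper uses its real-axis resolvent bound, whereas we use its polynomial bound in the strip. We do not reprove the log-scale theorems of \cite{HSTZ} for higher dimensions or nonpositive curvature, which are not needed for Theorems \ref{thm1} and \ref{thm2}.

Several of our steps have antecedents. Counting deck transformations near a single geodesic goes back to Blair and Sogge \cite{BS18}. The deduction of \eqref{keyq} from \eqref{key} is a form of Bourgain's level set argument \cite{Bourgain}, which is also used in \cite{BS19,HSTZ}. That large Fourier coefficients have large additive energy is a known principle, see Shkredov \cite{Shkredov}, and that additive quadruples on a paraboloid are rectangles is classical in restriction theory. The contour shift is familiar from resonance expansions \cite{BZ}, and the energy identity in Lemma \ref{weighted} is in the spirit of \cite{CV,DR}.

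In \S2 we deduce Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3}, which is proved in \S3. We may assume that $M$ is connected. Constants may depend on $M$, $q$ and the fixed cutoffs, but never on $\la$, $j$ or $\delta$. We abbreviate $\|\cdot\|_{L^a\to L^b}$ to $\|\cdot\|_{a\to b}$.

\section{Proofs of the lossless estimates}

An even asymptotically hyperbolic surface is the interior of a compact surface $\overline M$ with boundary, with a metric of the form $x^{-2}(dx^2+g_1(x^2))$ near $\partial\overline M$. Here $x$ is a boundary defining function and $g_1$ is a smooth family of metrics on $\partial\overline M$. On each end, take $\theta\in\R/2\pi\Z$ proportional to $g_1(0)$-arclength, and $r=-\log x$ plus a suitable constant. Then
\begin{equation}\label{end}
g=dr^2+J(r,\theta)^2d\theta^2,\qquad J=\sinh r\,\bigl(1+e^{-2r}J_1(e^{-2r},\theta)\bigr),
\end{equation}
with $J_1$ smooth. Thus $M$ has bounded geometry and its curvature tends to $-1$ at infinity, so Theorem \ref{thm3} applies. We extend $r$ smoothly to $M$, and put $R(\sigma)=(H-\frac14-\sigma^2)^{-1}$ for $\Im\sigma>\frac12$. We shall use the following known results.

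\smallskip
\noindent(a) \emph{Meromorphic continuation} \cite{MM,Mazzeo,Guillarmou}; see also \cite[Ch.~5]{DZ}. Below $\frac14$, the spectrum of $H$ consists of finitely many eigenvalues. The family $R(\sigma):L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically to $\mathbb C$, with no poles on $\R\setminus\{0\}$. Away from the poles it maps $C_0^\infty(M)$ into $x^{1/2-i\sigma}C^\infty(\overline M)$. The resonance hypothesis in Theorem \ref{thm1} says that $0$ is not a pole.

\smallskip
\noindent(b) \emph{Spectral gap} (\cite{BD} in constant curvature; \cite{Tao}, building on \cite{Vacossin}, in general). There are $b_0,C_0>0$ such that $R(\sigma)$ has no poles with $|\Re\sigma|\ge C_0$ and $|\Im\sigma|\le b_0$. In this region $\|\chi R(\sigma)\chi\|_{2\to2}\le C_\chi|\sigma|^{C_0}$ for each $\chi\in C_0^\infty(M)$.

\smallskip
\noindent(c) \emph{Unit-band estimates} \cite{Sogge88}, \cite[Appendix A]{AGL}. For $\tau\ge0$ and $q>2$ we have $\|\one_{[\tau,\tau+1]}(P)\|_{2\to q}\lesssim(1+\tau)^{\mu(q)}$.

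\smallskip
\noindent(d) \emph{The square function of the heat semigroup} \cite[Ch.~IV]{Stein}. Since $H$ has trivial kernel in $L^2$, for $1<q<\infty$ and $v\in L^2\cap L^q$ we have
\[
\|v\|_q\lesssim\Bigl\|\Bigl(\int_0^\infty|sHe^{-sH}v|^2\,\frac{ds}s\Bigr)^{1/2}\Bigr\|_q.
\]

From (a) and (b) we shall derive the following proposition. Its proof is deferred to \S\ref{sec:long}.

\begin{proposition}\label{long}
Let $\beta\in C_0^\infty((1/2,2))$, and let $A$ be either $P$ or $H/\la$. There is $C_1$ such that, for $q>2$ and $\la\gg1$,
\begin{equation}\label{tail}
\|\beta(P/\la)e^{itA}\|_{q'\to q}\lesssim t^{-2},\qquad|t|\ge C_1\log\la.
\end{equation}
If $0$ is not a pole of $R$, then for each $b\in C_0^\infty(\R)$,
\begin{equation}\label{low}
\|b(P)\one_{(1/4,\infty)}(H)e^{itH}\|_{1\to\infty}\lesssim|t|^{-1}.
\end{equation}
\end{proposition}

In the next two subsections we take $\beta\ge0$ with $\beta=1$ on $[2/3,4/3]$.

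\subsection{Strichartz estimates}

We prove Theorem \ref{thm1}. By H\"older's inequality and conservation of the $L^2$ norm we may assume that $4\le q<\infty$, so that $2<p\le q$. Recall the standard $TT^*$ lemma \cite{KT}: if $U(t)$ is uniformly bounded on $L^2$ and $\|U(t)U(s)^*\|_{1\to\infty}\le B|t-s|^{-1}$ for $t,s\in I$, then $U:L^2\to L^p(I;L^q)$ has norm $O(B^{1/p})$.

Let $S(t)=\beta(P/\la)e^{itH/\la}$. We claim that for $\la\gg1$,
\begin{equation}\label{dyadic}
\|S(t)f\|_{L^p(I;L^q)}\lesssim\la^{1/p}\|f\|_2
\end{equation}
with $I=\R$. If $|I|=1$ this is the estimate of Burq, G\'erard and Tzvetkov \cite{BGT}, and it follows from \eqref{short} below.

Now decompose $SS^*$ into blocks indexed by pairs of unit intervals. Every block has $L^{p'}L^{q'}\to L^pL^q$ norm $O(\la^{2/p})$. A block whose indices differ by $j\ge3$ is the operator (S), with $\beta^2$ in place of $\beta$, or its adjoint. By \eqref{keyq} and H\"older's inequality in time, its norm is $O(\la^{2/p}e^{-c_qj})$ if $j\le c_q\log\la$. Since $\ell^1*\ell^{p'}\subset\ell^p$, we obtain \eqref{dyadic} for $|I|\le c_q\log\la$. By the triangle inequality it also holds for $|I|=T=C_1\log\la$.

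Decompose $SS^*$ again, using intervals of length $T$. The blocks for equal or adjacent intervals together have norm $O(\la^{2/p})$. By \eqref{tail}, the rest is dominated by convolution in time with $t^{-2}\one_{|t|\ge1}$, which is bounded from $L^{p'}$ to $L^p$. This proves the claim.

After rescaling time, \eqref{dyadic} shows that \eqref{str} holds with $I=\R$ for data in the range of $\one_{[2^k,2^{k+1})}(P)$, uniformly for $k\ge k_0$. Let $u_0=\sum_{k\ge k_0}f_k$ be a finite sum of such pieces. By (d), Minkowski's inequality and the Cauchy--Schwarz inequality,
\begin{align*}
\|e^{itH}u_0\|_{L^pL^q}^2&\lesssim\int_0^\infty\|e^{itH}sHe^{-sH}u_0\|_{L^pL^q}^2\,\frac{ds}s\\
&\lesssim\int_0^\infty\Bigl(\sum_k\min\{4^ks,(4^ks)^{-1}\}\|f_k\|_2\Bigr)^2\frac{ds}s\lesssim\sum_k\|f_k\|_2^2=\|u_0\|_2^2.
\end{align*}
By density, it remains to treat data in the range of $\one_{[0,2^{k_0})}(P)$. For $I=[0,1]$ this is Sobolev embedding. For $I=\R$, the data also lie in the range of $\one_{(1/4,\infty)}(H)$ by (a), so \eqref{low} and the $TT^*$ lemma apply. \qed

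\subsection{Spectral projection estimates}

We prove Theorem \ref{thm2}, first for $q<\infty$. For a bounded function $m$, the spectral theorem and duality give
\begin{equation}\label{compare}
\begin{gathered}
\|\one_I(P)\|_{2\to q}^2\le\|m(P)\|_{q'\to q}\quad\text{if } m\ge\one_I,\\
\|m(P)\|_{q'\to q}\le\sum_I\sup_I|m|\,\|\one_I(P)\|_{2\to q}^2,
\end{gathered}
\end{equation}
where the sum is over any partition of $[0,\infty)$ into intervals. Fix an even $\rho\in\mathcal S(\R)$ with $\rho\ge\one_{[-1,1]}$ and $\hat\rho\in C_0^\infty((-1,1))$. For $T=\frac12c_q\log\la$, consider
\[
T\rho(T(\la-P))+T\rho(T(\la+P))=\frac1\pi\int\hat\rho(t/T)e^{i\la t}\cos(tP)\,dt,
\]
and insert a partition of unity $\sum_{j\in\Z}\psi(t-j)=1$. The terms with $|j|\le2$ have symbols $O((1+|\la-\tau|)^{-3})$ for $\tau\ge0$. By (c) and \eqref{compare}, their $L^{q'}\to L^q$ norms are $O(\la^{2\mu(q)})$. The other terms are operators of type (W) or their adjoints. By \eqref{keyq}, their norms sum to $O(\la^{1/2-1/q})=O(\la^{2\mu(q)})$. This proves \eqref{spec} for $\delta=1/T$, and hence, by covering, for $1/\log\la\lesssim\delta\le1$.

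If $\delta<1/\log\la$, take instead $T=C_1\log\la$, and write
\[
\delta^{-1}\rho\bigl((\la-P)/\delta\bigr)\beta(P/\la)=\frac1{2\pi}\int\hat\rho(\delta t)e^{i\la t}\beta(P/\la)e^{-itP}\,dt.
\]
Split the integral using $a(t/T)$ and $1-a(t/T)$, where $a\in C_0^\infty(\R)$ equals one on $[-1,1]$. The second part has norm $O(1)$ by \eqref{tail}. Since $\delta T\lesssim1$, the symbol of the first part is $O(T(1+T|\la-\tau|)^{-2})$, and it is supported in $[\la/2,2\la]$. By the case already proved and \eqref{compare} with $|I|=1/T$, this part has norm $O(\la^{2\mu(q)})$. The first inequality in \eqref{compare} now gives \eqref{spec}.

Finally, elliptic estimates on balls of radius $1/\la$ give $\|u\|_\infty\lesssim\la^{1/3}(\|u\|_6+\la^{-2}\|Hu\|_6)$. Since $\mu(\infty)=\mu(6)+\frac13$, the case $q=\infty$ follows from the case $q=6$. \qed

\subsection{Long-time estimates}\label{sec:long}

To prove Proposition \ref{long} we remove the cutoffs in (b). This is easy because any power of $\sigma$ may be lost. Let $\Omega$ be the strip $|\Im\sigma|<\frac14$ with the poles of $R$ removed. For a large $r_0$, fix a smooth cutoff $\chi_\infty(r)$ that vanishes for $r\le r_0$ and equals one for $r\ge r_0+1$. Fix $\chi\in C_0^\infty(M)$ equal to one for $r\le r_0+2$, and put
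\[
\mathcal N(\sigma)=\langle\sigma\rangle^2\bigl(1+\|\chi R(\sigma)\chi\|_{2\to2}\bigr).
\]

\begin{lemma}\label{weighted}
For $\sigma\in\Omega$ we have $\|e^{-r/2}R(\sigma)e^{-r/2}\|_{2\to2}\lesssim\mathcal N(\sigma)$.
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(M)$ and $u=R(\sigma)f$. On an end, put $v=J^{1/2}\chi_\infty u$ and $w=v_r-i\sigma v$, and use the measure $dr\,d\theta$. By \eqref{end},
\[
-v_{rr}-(J^{-2}v_\theta)_\theta-\sigma^2v=F,\qquad F=J^{1/2}(\chi_\infty f+[H,\chi_\infty]u)+O(e^{-2r})v.
\]
Thus $w_r=-i\sigma w-(J^{-2}v_\theta)_\theta-F$. Let $\mathcal E(r)=\int(|w|^2-J^{-2}|v_\theta|^2)\,d\theta$. Differentiating, and integrating by parts in $\theta$, we get
\[
\mathcal E'+\mathcal E=\int\Bigl[(1+2\Im\sigma)|w|^2+\Bigl(\frac{2J_r}J-1+2\Im\sigma\Bigr)J^{-2}|v_\theta|^2-2\Re(F\bar w)\Bigr]d\theta.
\]
The first coefficient is at least $\frac12$, and the second is positive if $r_0$ is large. By (a), $v$ is $e^{i\sigma r}$ times a smooth function of $(e^{-r},\theta)$. Hence $w$, $J^{-1}v_\theta$ and $F$ are $O(e^{-3r/4})$, and $e^r\mathcal E\to0$ at infinity. Multiplying the identity by $e^r$ and integrating, we find that $\|e^{r/2}w\|_2\le4\|e^{r/2}F\|_2$.

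Since $v(r)=\int_{r_0}^re^{i\sigma(r-s)}w(s)\,ds$, Young's inequality gives
\[
\|e^{-r/2}v\|_2\le4\|e^{-r/2}w\|_2\le16\|e^{r/2}F\|_2.
\]
The term $O(e^{-2r})v$ in $F$ can be absorbed if $r_0$ is large, independently of $\sigma$. Interior elliptic estimates give $\|[H,\chi_\infty]u\|_2\lesssim\langle\sigma\rangle\|\chi u\|_2+\|\chi f\|_2$. Therefore
\begin{equation}\label{rellich}
\|e^{-r/2}R(\sigma)f\|_2\lesssim\|e^{r/2}f\|_2+\langle\sigma\rangle\|\chi R(\sigma)f\|_2.
\end{equation}
Replacing $f$ by $\chi f$ shows that $\|e^{-r/2}R\chi\|\lesssim\langle\sigma\rangle(1+\|\chi R\chi\|)$. The kernel of $R$ is symmetric, so $\chi Re^{-r/2}$ obeys the same bound. A second application of \eqref{rellich} finishes the proof.
\end{proof}

Being locally bounded, and weakly holomorphic on a dense set, the weighted resolvent in Lemma \ref{weighted} is holomorphic on $\Omega$.

\begin{lemma}\label{uniform}
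If $\pm\sigma\in\Omega$, the kernel of $E(\sigma)=R(\sigma)-R(-\sigma)$ satisfies
\[
\sup_{M\times M}|E(\sigma)|\lesssim\langle\sigma\rangle^8\bigl(\mathcal N(\sigma)+\mathcal N(-\sigma)\bigr).
\]
\end{lemma}

\begin{proof}
Let $f$ be supported in a unit ball, with $\|f\|_2=1$. We first construct $v$ and $F$, holomorphic for $|\Im\sigma|<\frac14$ and with $v\in H^2$ when $\Im\sigma>0$, such that
\begin{equation}\label{model}
f=(H-\tfrac14-\sigma^2)v+F,\qquad\|v\|_\infty\lesssim1,\qquad\|F\|_1\lesssim\|e^rF\|_2\lesssim\langle\sigma\rangle^2.
\end{equation}
The inequality $\|F\|_1\lesssim\|e^rF\|_2$ always holds, since $e^{-r}\in L^2(M)$.

If the ball meets $\{r\le r_0+1\}$, take $v=0$ and $F=f$. Otherwise, use $(r,\theta)$ to identify the end containing the ball with the exterior of a disc in $\mathbb H^2$, and let $H_0=-\Delta_{\mathbb H^2}$. At distance $d$, the resolvent $R_0(\sigma)$ of $H_0$ has the classical kernel
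\[
\frac1{2\pi}\int_d^\infty\frac{e^{i\sigma s}\,ds}{\sqrt{2\cosh s-2\cosh d}}=O\bigl(1+\log_+(1/d)\bigr),\qquad\Im\sigma\ge-\tfrac14.
\]
So $\|R_0f\|_\infty\lesssim1$, and by ellipticity the $H^2$ norm of $R_0f$ on each unit ball is $O(\langle\sigma\rangle^2)$. Take $v=\chi_\infty R_0f$ and $F=(\chi_\infty H_0-H\chi_\infty)R_0f$ on this end, and zero elsewhere. By \eqref{end}, $\chi_\infty H_0-H\chi_\infty$ is a second order operator in $\partial_r$ and $e^{-r}\partial_\theta$ with coefficients $O(e^{-2r})$. Since $e^{-r}\in L^2(M)$, we obtain \eqref{model}.

Let $f',v',F'$ be a second such triple, and let $(\cdot,\cdot)$ be the bilinear pairing. For $\Im\sigma>0$ we have $Rf=v+RF$ and $Rf'=v'+RF'$, so by the symmetry of $R$,
\[
(Rf,f')=(v,f')+(F,v')+(F,RF').
\]
This identity continues analytically to $\Omega$. By \eqref{model} and Lemma \ref{weighted}, it follows that $\|\one_{B'}R(\sigma)\one_B\|_{2\to2}\lesssim\langle\sigma\rangle^4\mathcal N(\sigma)$ for all unit balls $B,B'$.

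Finally, the kernel of $E(\sigma)$ is annihilated by $H-\frac14-\sigma^2$ in each variable. Elliptic regularity and the local embedding $H^2\subset L^\infty$, applied in each variable in turn, give the pointwise bound at the cost of a factor $\langle\sigma\rangle^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
By (a) and Stone's formula, for $m\in C_0^\infty(\R)$,
\[
m(H)\one_{(1/4,\infty)}(H)=\frac1{\pi i}\int_0^\infty m(\tfrac14+\sigma^2)E(\sigma)\,\sigma\,d\sigma.
\]
If $0$ is not a pole, Lemma \ref{uniform} and Cauchy's estimate bound the kernels of $E$ and $\partial_\sigma E$ uniformly for $\sigma$ in compact subsets of $\R$. One integration by parts against $\sigma e^{it\sigma^2}$ gives \eqref{low}.

For \eqref{tail}, change variables to $\tau=(\frac14+\sigma^2)^{1/2}$ if $A=P$, and to $\tau=(\frac14+\sigma^2)/\la$ if $A=H/\la$. At each point of $M\times M$, the kernel takes the form
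\[
\int e^{it\tau}b(\tau/\la)G(\tau)\,d\tau,
\]
with a fixed $b\in C_0^\infty((1/4,4))$. By (b) and Lemma \ref{uniform}, $G$ is holomorphic and uniformly $O(\la^C)$ on a rectangle $\la/4\le\Re\tau\le4\la$, $|\Im\tau|\le c$. Extend the cutoff to this rectangle by
\[
b_N(\tau)=\sum_{l<N}\frac1{l!}\,b^{(l)}(\Re\tau/\la)\,(i\Im\tau/\la)^l,\qquad\text{so that}\quad|\bar\partial b_N|\le C_N\la^{-N}|\Im\tau|^{N-1}.
\]
Use Stokes' theorem to move the contour to $\Im\tau=c\operatorname{sgn}t$. This bounds the kernel by $C_N\la^{C+1}(e^{-c|t|}+|\la t|^{-N})$, where $C$ and $c$ do not depend on $N$. For $|t|\ge2c^{-1}(C+1)\log\la$, the kernel is therefore $O(|t|^{-N})$ for every $N$. Interpolation with the trivial $L^2$ bound gives \eqref{tail}.
\end{proof}

\section{Surfaces of bounded geometry}

We now prove Theorem \ref{thm3}. Write $M=\Gamma\backslash\tilde M$, where $\tilde M$ is the universal cover, and let $d$ be the distance on $\tilde M$. By the comparison theorems, $d(x,y)$ has bounded second derivatives where $d\ge1$, and for $T\ge1$,
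\begin{equation}\label{exp}
|v-v'|\le d(\exp_xv,\exp_xv')\le e^{CT}|v-v'|\qquad\text{if }|v|,|v'|\le T.
\end{equation}
The orbits of $\Gamma$ are uniformly separated. So an orbit has at most $e^{CT}$ points in a ball of radius $T$, and $O(T)$ points within distance one of a geodesic segment of length $T$.

We need two lemmas, which are proved at the end of the section. Points of $X$, and their lifts, are written $z=x$, $w=y$ in case (W), and $z=(x,t)$, $w=(y,s)$ in case (S). On the cover, put
\[
\phi(z,w)=d(x,y)\ \text{ in case (W)},\qquad\phi(z,w)=-\frac{d(x,y)^2}{4(j+t-s)}\ \text{ in case (S)}.
\]
The first lemma records the leading term of the Hadamard parametrix.

\begin{lemma}\label{kernel}
For $3\le j\le\log\la$, the kernel of $K_j$ is
\begin{equation}\label{param}
\la^{\frac{n-1}2}\Bigl(\sum_{\gamma\in\Gamma}a(z,\gamma w)e^{i\la\phi(z,\gamma w)}+O(e^{Cj}\la^{-1/2})\Bigr).
\end{equation}
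Here $|a|\lesssim e^{-\kappa j/4}$, $|\nabla a|\lesssim e^{Cj}$, and $a(z,w)=0$ unless $j-1\le d(x,y)\le4j+4$. In addition,
\begin{equation}\label{short}
\|\beta(P/\la)e^{i\tau H/\la}\|_{1\to\infty}\lesssim\la/|\tau|,\qquad0<|\tau|\le1.
\end{equation}
\end{lemma}

The second lemma is a statement about Fourier series on $\mathbb T^n=(\R/2\pi\Z)^n$, with normalized measure. Let $\Sigma$ be the unit circle if $n=2$, and $\{(\xi,|\xi|^2):\xi\in\R^2,\ \frac16\le|\xi|\le5\}$ if $n=3$. Put
\[
\Lambda=\{k\in\Z^n:\dist(k,\la^{1/2}\Sigma)\le1\}.
\]

\begin{lemma}\label{large}
Let $u\in L^2(\mathbb T^n)$ and $0<\eta<1$. There is a partition $\Lambda=\Lambda_1\cup\Lambda_2\cup\Lambda_3$ such that
\begin{enumerate}
\item $|\hat u(k)|\le\eta\|u\|_1$ for $k\in\Lambda_1$;
\item $\sum_{k\in\Lambda_2}|\hat u(k)|^2\le\eta^2\|u\|_2^2$;
\item $\Lambda_3$ is covered by at most $3\eta^{-52}$ balls of radius $C\la^{1/4}$ centered in $\Lambda$.
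\end{enumerate}
\end{lemma}

\subsection{Log-scale estimates}

\begin{proof}[Proof of \eqref{key}]
Throughout, $j\le c\log\la$ with $c$ so small that each factor $e^{Cj}$ below is at most $\la^{1/500}$.

\smallskip
\noindent\emph{Step 1: Discretization.} Let $r=\lceil e^{Lj}\la^{1/2}\rceil^{-1}$, with $L$ to be fixed shortly. Choose a maximal $r$-separated subset of $M$. Partition $M$ into Borel sets, one for each point of this subset and lying within distance $r$ of it. In case (S), take the products of these sets with consecutive intervals of length $r$ in $[0,1]$. This partitions $X$ into \emph{cells} $Q$, with centers $z_Q=x_Q$ or $z_Q=(x_Q,t_Q)$. We use normal coordinates at $x_Q$ to define $z-z_Q\in\R^n$ for $z\in Q$.

A \emph{link} $\alpha$ consists of a pair of cells $(Q,Q')$ and a geodesic in $M$ from $x_Q$ to $x_{Q'}$ of length $d_\alpha\in[j/2,6j]$. Each pair has at most $e^{Cj}$ links. Every term of the sum in \eqref{param} that does not vanish on $Q\times Q'$ corresponds to one of them.

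Let $\zeta_\alpha$ and $\zeta'_\alpha$ be the gradients in $z$ and $w$ of the corresponding phase, evaluated at the centers. If $\omega_\alpha$ is the initial unit tangent of the geodesic, then
\begin{equation}\label{grad}
\zeta_\alpha=-\omega_\alpha\ \text{ in (W)},\qquad\zeta_\alpha=(\xi,|\xi|^2),\quad\xi=\frac{d_\alpha\,\omega_\alpha}{2(j+t_Q-t_{Q'})}\ \text{ in (S)}.
\end{equation}
Thus $\zeta_\alpha\in\Sigma$. The same formulas give $\zeta'_\alpha$ if we use the initial tangent of the reversed geodesic and, in case (S), change the sign of the last component. Let $k_\alpha\in\Lambda$ and $k'_\alpha\in\Z^n$ be lattice points nearest to $\la^{1/2}\zeta_\alpha$ and $\la^{1/2}\zeta'_\alpha$.

By Taylor's formula, the term of \eqref{param} corresponding to $\alpha$ equals, on $Q\times Q'$,
\[
a_\alpha\,e^{i\la^{1/2}k_\alpha\cdot(z-z_Q)}\,e^{i\la^{1/2}k'_\alpha\cdot(w-z_{Q'})}+O\bigl(e^{Cj}(\la^{1/2}r+\la r^2)\bigr),
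\]
where $a_\alpha=O(e^{-\kappa j/4})$ is a constant. So far no $C$ depends on $L$, and $\la^{1/2}r\le e^{-Lj}$. We can therefore fix $L$ so that these errors, summed over the links of any one pair, are $O(e^{-\kappa j/4})$. Define
\[
A_Q(k)=\Bigl|\int_Q\overline{h(z)}\,e^{i\la^{1/2}k\cdot(z-z_Q)}dz\Bigr|,\qquad B_{Q}(k)=\Bigl|\int_{Q}f(z)\,e^{i\la^{1/2}k\cdot(z-z_{Q})}dz\Bigr|,
\]
where $dz$ is the volume measure of $X$. We have shown that
\begin{equation}\label{discrete}
|\langle K_jf,h\rangle|\lesssim\la^{\frac{n-1}2}e^{-\kappa j/4}\Bigl(\|f\|_1\|h\|_1+\sum_\alpha A_Q(k_\alpha)B_{Q'}(k'_\alpha)\Bigr).
\end{equation}

Dilating a cell by $\la^{1/2}$ embeds it in $\mathbb T^n$. So Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{Q,k}A_Q(k)^2\lesssim\la^{-n/2}\|h\|_2^2,\qquad\sum_{Q,k}B_Q(k)^2\lesssim\la^{-n/2}\|f\|_2^2.
\end{equation}
Apply Lemma \ref{large}, with $\eta=\la^{-1/216}$, to the dilate of $h\one_Q$ times the volume density. This yields sets $\Lambda_i(Q)$ with
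\begin{equation}\label{split}
A_Q(k)\le\eta\|h\|_{L^1(Q)}\ \text{ for }k\in\Lambda_1(Q),\qquad\sum_Q\sum_{k\in\Lambda_2(Q)}A_Q(k)^2\lesssim\eta^2\la^{-n/2}\|h\|_2^2.
\end{equation}
We say that a link $\alpha$ starting at $Q$ has \emph{type $i$} if $k_\alpha\in\Lambda_i(Q)$.

\smallskip
\noindent\emph{Step 2: Links with a given frequency.} Fix $Q$ and a lift $x$ of $x_Q$. Lift each link $\alpha$ from $Q$ so that it starts at $x$, and let $y_\alpha$ be its endpoint. For $k\in\Lambda$, let $\ell_k$ be the complete unit speed geodesic with $\ell_k(0)=x$, in the direction of $-k$ in case (W) and of $(k_1,k_2)$ in case (S). By \eqref{grad} and \eqref{exp},
\begin{equation}\label{tube}
d\bigl(y_\alpha,\ell_k(d_\alpha)\bigr)\le e^{Cj}\la^{-1/2}(1+|k_\alpha-k|).
\end{equation}
We claim that for every interval $I$ with $|I|\ge\la^{-1/2}$,
\begin{equation}\label{count}
\#\{\alpha\text{ from }Q:\ k_\alpha=k,\ d_\alpha\in I\}\le e^{Cj}\la^{1/2}|I|.
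\end{equation}
Indeed, by \eqref{tube} the points $y_\alpha$ lie in $O(\la^{1/2}|I|)$ balls of radius $e^{Cj}\la^{-1/2}$. The lifts of the centers are $r$-separated, so each ball contains at most $e^{Cj}$ of them. In case (W), $y_\alpha$ determines $\alpha$. In case (S), $y_\alpha$ and $k$ determine $t_{Q'}$ up to $O(j\la^{-1/2})$ by \eqref{grad}, which leaves at most $e^{Cj}$ choices for $Q'$. This proves \eqref{count}.

In particular, at most $e^{Cj}\la^{1/2}$ links share a given value of $(Q,k_\alpha)$. Reversing the geodesics shows that the same is true for $(Q',k'_\alpha)$.

\smallskip
\noindent\emph{Step 3: Crossings.} Let $\alpha$ be a link of type 3 from $Q$. For each link $\alpha'$ with the same pair of cells there is a unique $\gamma\in\Gamma$ with $y_\alpha=\gamma y_{\alpha'}$. It determines $\alpha'$, and $d(x,\gamma x)\le12j$. We call $\alpha$ \emph{crossed} if
\begin{equation}\label{crossed}
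\dist(\gamma x,\ell_{k_\alpha})>1
\end{equation}
for some such $\alpha'$ of type 3.

If $\alpha$ is not crossed, then for every such $\alpha'$ of type 3 the point $\gamma x$ lies within distance one of a fixed segment of length $O(j)$. Consequently,
\begin{equation}\label{few}
\text{each pair of cells has $O(j)$ uncrossed links of type 3.}
\end{equation}
On the other hand, we claim that crossed links are rare:
\begin{equation}\label{rare}
\#\{\alpha\text{ from }Q:\ k_\alpha=k,\ \alpha\text{ is crossed}\}\le e^{Cj}\eta^{-52}\la^{1/4}.
\end{equation}
Given such an $\alpha$, take $\alpha'$ and $\gamma$ as in \eqref{crossed}. Let $k^*$ be the center of a ball from Lemma \ref{large} that contains $k_{\alpha'}$. By \eqref{tube}, applied to $\alpha$ and to $\alpha'$, the point $\ell_k(d_\alpha)$ is within $\varrho=e^{Cj}\la^{-1/4}$ of the geodesic $\gamma\ell_{k^*}$. There are at most $e^{Cj}\eta^{-52}$ choices of $(\gamma,k^*)$. By \eqref{count}, it suffices to show that each choice confines $d_\alpha$ to an interval of length $e^{Cj}\varrho$.

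Suppose then that $p_1,p_2\in\ell_k([0,6j])$ are at distance $l\ge4\varrho$, and are within $\varrho$ of points $p_1',p_2'\in\gamma\ell_{k^*}$. By the first inequality in \eqref{exp}, the complete geodesics $p_1'p_2'$ and $p_1p_2'$ meet at an angle $O(\varrho/l)$, and so do $p_1p_2'$ and $p_1p_2$. The point $\gamma x$ lies on $p_1'p_2'=\gamma\ell_{k^*}$, at distance $O(j)$ from these four points. By two applications of the second inequality in \eqref{exp}, it is within $e^{Cj}\varrho/l$ of $p_1p_2=\ell_k$. Now \eqref{crossed} forces $l\le e^{Cj}\varrho$, which proves \eqref{rare}.

\smallskip
\noindent\emph{Step 4: Summation.} By \eqref{split} and \eqref{few}, the links of type 1 and the uncrossed links of type 3 contribute
\[
O\bigl((e^{Cj}\eta+j)\|f\|_1\|h\|_1\bigr)=O\bigl(j\|f\|_1\|h\|_1\bigr)
\]
to the sum in \eqref{discrete}. Let $\sum'$ denote the sum over the remaining links, which are of type 2 or crossed. By Step 2, \eqref{parseval}, \eqref{split} and \eqref{rare},
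\begin{align*}
{\sum}'A_Q(k_\alpha)^2&\le e^{Cj}\bigl(\eta^2\la^{1/2}+\eta^{-52}\la^{1/4}\bigr)\la^{-n/2}\|h\|_2^2=2e^{Cj}\eta^2\la^{\frac{1-n}2}\|h\|_2^2,\\
{\sum}'B_{Q'}(k'_\alpha)^2&\le e^{Cj}\la^{\frac{1-n}2}\|f\|_2^2.
\end{align*}
By the Cauchy--Schwarz inequality, these links contribute at most $e^{Cj}\eta\,\la^{\frac{1-n}2}\|f\|_2\|h\|_2$. Inserting the two bounds into \eqref{discrete} gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of \eqref{keyq}]
Let $|f|\le\one_E$ and $|h|\le\one_F$. Put $V=|E||F|$, $D=\la^{(n-1)/2}$ and $\vartheta=1-2/q$. By the spectral theorem and \eqref{param},
\[
|\langle K_jf,h\rangle|\lesssim\min\{V^{1/2},\,De^{Cj}V\}.
\]
Combining this with \eqref{key} and taking geometric means, we get
\begin{align*}
|\langle K_jf,h\rangle|&\lesssim\min\{De^{-cj}V,\,V^{1/2}\}+\min\{De^{Cj}V,\,\la^{-c}V^{1/2}\}\\
&\le D^\vartheta\bigl(e^{-c\vartheta j}+e^{Cj}\la^{-2c/q}\bigr)V^{1/q'}.
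\end{align*}
If $j\le c_q\log\la$ with $c_q$ small, this is the restricted weak type version of \eqref{keyq}. It holds for every $q\in(2,\infty)$. Since $q'<q$, real interpolation between exponents on either side of $q$ \cite[Ch.~V]{SW} gives the strong estimate, with a smaller $c_q$.
\end{proof}

\subsection{Large Fourier coefficients}

\begin{proof}[Proof of Lemma \ref{large}]
We may assume that $\|u\|_1=1$. Put $D=\|u\|_2^2$ and $\Lambda_1=\{k\in\Lambda:|\hat u(k)|\le\eta\}$. By Parseval's identity, $|\Lambda\setminus\Lambda_1|\le\eta^{-2}D$.

We claim that every $S\subset\Lambda\setminus\Lambda_1$ with $|S|\ge\eta^2D$ has at least $\frac13\eta^{48}|S|$ points in one ball of radius $C\la^{1/4}$ centered in $S$. Granting this, remove such balls from $\Lambda\setminus\Lambda_1$ until fewer than $\eta^2D$ points remain. Each step removes at least $\frac13\eta^{50}D$ points, so there are at most $3\eta^{-52}$ steps. Let $\Lambda_3$ consist of the removed points and $\Lambda_2$ of the rest. Since $|\hat u|\le1$, property (2) holds.

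To prove the claim, let $v(y)=\sum_{k\in S}e^{ik\cdot y}\hat u(k)/|\hat u(k)|$. Then
\[
\eta|S|\le\langle u,v\rangle\le\|u\|_{4/3}\|v\|_4\le D^{1/4}\|v\|_4.
\]
Call $(k_1,k_2,k_3)\in S^3$ \emph{good} if $k_4=k_2+k_3-k_1\in S$. The number of good triples is at least $\|v\|_4^4\ge\eta^4|S|^4/D\ge\eta^6|S|^3$.

For each $k\in S$, fix a point $\xi$ or $(\xi,|\xi|^2)$ of $\Sigma$ within $\la^{-1/2}$ of $\la^{-1/2}k$. In both cases, a good triple satisfies
\[
\xi_4=\xi_2+\xi_3-\xi_1+O(\la^{-1/2}),\qquad|\xi_4|^2=|\xi_2|^2+|\xi_3|^2-|\xi_1|^2+O(\la^{-1/2}).
\]
Squaring the first relation and subtracting the second, we obtain
\begin{equation}\label{right}
(\xi_2-\xi_1)\cdot(\xi_3-\xi_1)=O(\la^{-1/2}).
\end{equation}

Now choose $k_i^0,k_i^1\in S$, $i=1,2,3$, independently and uniformly. By three applications of the Cauchy--Schwarz inequality (the standard box inequality), all eight triples $(k_1^a,k_2^b,k_3^c)$ are good with probability at least $(\eta^6)^8=\eta^{48}$. On this event, put $e_i=\xi_i^1-\xi_i^0$. Taking differences of \eqref{right} in any two of the three variables gives
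\[
e_1\cdot e_2,\quad e_1\cdot e_3,\quad e_2\cdot e_3=O(\la^{-1/2}).
\]
Among any three lines through the origin in $\R^2$, two make an angle of at most $\pi/3$. Hence $\min_i|e_i|=O(\la^{-1/4})$. It follows that two independent points of $S$ are within $C\la^{1/4}$ of each other with probability at least $\frac13\eta^{48}$, which implies the claim.
\end{proof}

\subsection{Kernel estimates}

\begin{proof}[Proof of Lemma \ref{kernel}]
The kernel of $\cos(tP)$ is $\sum_{\gamma}\cos(t\tilde P)(x,\gamma y)$, where $\tilde P$ is the corresponding operator on $\tilde M$. The Hadamard parametrix states that, for a fixed large $N$ and $d=d(x,y)$,
\begin{equation}\label{hadamard}
\cos(t\tilde P)(x,y)=\sum_{\nu=0}^Nw_\nu(x,y)W_\nu(t,d)+O(e^{C|t|}),
\end{equation}
with all terms vanishing for $d>|t|$. Here $W_\nu$ is the radial kernel on $\R^2$ of the Fourier multiplier $\mathcal D^\nu\cos(t\sigma)$, where $\sigma=|\xi|$ and $\mathcal D=-(2\sigma)^{-1}\partial_\sigma$. For $t>0$ it is a constant multiple of $\partial_t(t^2-d^2)_+^{\nu-1/2}$. The coefficients satisfy $|w_\nu|+|\nabla w_0|\lesssim e^{Cd}$, and $w_0^{-2}$ is the Jacobian of the exponential map. See B\'erard \cite{Berard} and \cite[\S\S2.4, 3.6]{SoggeH}; these references treat covers of compact manifolds, but the bounds use only bounds on the curvature and its derivatives. By G\"unther's comparison theorem,
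\[
w_0\le(\kappa d/\sinh\kappa d)^{1/2}\lesssim e^{-\kappa d/4}.
\]

In case (W), the remainder and the terms with $\nu\ge1$ are integrable in $t\in[j-1,j+1]$, and contribute $O(e^{Cj})$. For $\nu=0$, we move $\partial_t$ onto $\psi(t-j)e^{i\la t}$ and use
\[
\int_0^\infty e^{i\la u}u^{-1/2}F(u)\,du=e^{i\pi/4}(\pi/\la)^{1/2}F(0)+O\Bigl(\la^{-1}\int_0^\infty u^{-1/2}|F'(u)|\,du\Bigr)
\]
with $u=t-d$. The result is a constant multiple of $\la^{1/2}d^{-1/2}\psi(d-j)e^{i\la d}$, plus $O(1)$. Summing over $\gamma$ gives \eqref{param}, with $a$ a constant multiple of $w_0\,d^{-1/2}\psi(d-j)$.

In case (S), let $m(\sigma)=\beta(|\sigma|/\la)e^{i\tau\sigma^2/\la}$ with $0<|\tau|\le j+1$, and write $m(P)=\frac1{2\pi}\int\hat m(t)\cos(tP)\,dt$. By nonstationary phase, $\hat m$ and its derivatives are $O(|\la t|^{-\infty})$ for $|t|\ge5(j+1)$. Cutting $\hat m$ off smoothly to $|t|\le6(j+1)$ therefore changes $m$ by an even function with bounded Schwartz seminorms. This changes the kernel of $m(P)$ by $O(1)$, by Sobolev embedding, and it also changes the Euclidean kernels $G_\nu$ of $\mathcal D^\nu m$ by $O(1)$. By Plancherel's theorem, the truncated $\hat m$ has $L^1$ norm $O((j\la)^{1/2})$. So \eqref{hadamard} gives
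\[
m(P)(x,y)=\sum_{d(x,\gamma y)\le6(j+1)}\ \sum_{\nu=0}^Nw_\nu(x,\gamma y)\,G_\nu\bigl(d(x,\gamma y)\bigr)+O(e^{Cj}\la^{1/2}).
\]
Stationary phase for a quadratic phase gives, uniformly in $d$,
\[
G_0(d)=\frac{i\la}{4\pi\tau}\,e^{-i\la d^2/4\tau}\Bigl(\beta\bigl(d/2|\tau|\bigr)+O\bigl(\min\{1,|\la\tau|^{-1}\}\bigr)\Bigr).
\]
Each $\mathcal D^\nu m$ is a combination of multipliers of the same form as $m$, with coefficients $O((j/\la)^\nu)$. Hence $G_\nu=O((j/\la)^\nu\la/|\tau|)$. Taking $j=3$ proves \eqref{short}. Taking $\tau=j+t-s$ proves \eqref{param}, with $a=\frac{i}{4\pi\tau}\,w_0\,\beta(d/2\tau)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} J.-P. Anker, P. Germain and T. L\'eger. Boundedness of spectral projectors on hyperbolic surfaces. arXiv:2306.12827.

\bibitem{Berard} P. H. B\'erard. On the wave equation on a compact Riemannian manifold without conjugate points. \emph{Math. Z.} 155 (1977).

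\bibitem{BS18} M. D. Blair and C. D. Sogge. Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions. \emph{J. Differential Geom.} 109 (2018).

\bibitem{BS19} M. D. Blair and C. D. Sogge. Logarithmic improvements in $L^p$ bounds for eigenfunctions at the critical exponent in the presence of nonpositive curvature. \emph{Invent. Math.} 217 (2019).

\bibitem{Bouclet} J.-M. Bouclet. Strichartz estimates on asymptotically hyperbolic manifolds. \emph{Anal. PDE} 4 (2011).

\bibitem{Bourgain} J. Bourgain. Besicovitch type maximal operators and applications to Fourier analysis. \emph{Geom. Funct. Anal.} 1 (1991).

\bibitem{BD} J. Bourgain and S. Dyatlov. Spectral gaps without the pressure condition. \emph{Ann. of Math.} 187 (2018).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov. Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds. \emph{Amer. J. Math.} 126 (2004).

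\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell. Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics. \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem{BZ} N. Burq and M. Zworski. Resonance expansions in semi-classical propagation. \emph{Comm. Math. Phys.} 223 (2001).

\bibitem{CV} F. Cardoso and G. Vodev. Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II. \emph{Ann. Henri Poincar\'e} 3 (2002).

\bibitem{Chen} X. Chen. Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds III. \emph{Ann. Inst. H. Poincar\'e C} 35 (2018).

\bibitem{CH} X. Chen and A. Hassell. Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II. \emph{Ann. Inst. Fourier} 68 (2018).

\bibitem{DR} M. Dafermos and I. Rodnianski. A new physical-space approach to decay for the wave equation with applications to black hole spacetimes. In \emph{XVIth International Congress on Mathematical Physics}. World Scientific, 2010.

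\bibitem{DZ} S. Dyatlov and M. Zworski. \emph{Mathematical Theory of Scattering Resonances}. Amer. Math. Soc., 2019.

\bibitem{Guillarmou} C. Guillarmou. Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds. \emph{Duke Math. J.} 129 (2005).

\bibitem{HSp} X. Huang and C. D. Sogge. Curvature and sharp growth rates of log-quasimodes on compact manifolds. \emph{Invent. Math.} 239 (2025).

\bibitem{HSst} X. Huang and C. D. Sogge. Strichartz estimates for the Schr\"odinger equation on compact manifolds with nonpositive sectional curvature. 2025.

\bibitem{HSTZ} X. Huang, C. D. Sogge, Z. Tao and Z. Zhang. Lossless Strichartz and spectral projection estimates on unbounded manifolds. arXiv:2504.07238.

\bibitem{KT} M. Keel and T. Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.} 120 (1998).

\bibitem{Lee} S. Lee. Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces. \emph{J. Funct. Anal.} 241 (2006).

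\bibitem{Mazzeo} R. Mazzeo. Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds. \emph{Amer. J. Math.} 113 (1991).

\bibitem{MM} R. Mazzeo and R. Melrose. Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature. \emph{J. Funct. Anal.} 75 (1987).

\bibitem{Shkredov} I. D. Shkredov. On sets of large trigonometric sums. \emph{Izv. Math.} 72 (2008).

\bibitem{Sogge88} C. D. Sogge. Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds. \emph{J. Funct. Anal.} 77 (1988).

\bibitem{SoggeH} C. D. Sogge. \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}. Princeton Univ. Press, 2014.

\bibitem{Stein} E. M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton Univ. Press, 1970.

\bibitem{SW} E. M. Stein and G. Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton Univ. Press, 1971.

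\bibitem{TVV} T. Tao, A. Vargas and L. Vega. A bilinear approach to the restriction and Kakeya conjectures. \emph{J. Amer. Math. Soc.} 11 (1998).

\bibitem{Tao} Z. Tao. Spectral gap for surfaces of infinite volume with negative curvature. arXiv:2403.19550.

\bibitem{Vacossin} L. Vacossin. Spectral gap for obstacle scattering in dimension 2. \emph{Anal. PDE} 17 (2024).

\bibitem{JWang} J. Wang. Strichartz estimates for convex co-compact hyperbolic surfaces. \emph{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem{WWang} W. Wang. Resolvent estimate for asymptotically hyperbolic surfaces without evenness assumption. arXiv:2609.14914.

\bibitem{CZhang} C. Zhang. Sharp logarithmic improvements for spectral projections. arXiv:2612.01971.

\bibitem{ZZhang} Z. Zhang. Strichartz and spectral projection estimates on asymptotically conic manifolds. arXiv:2605.07629.

\end{thebibliography}

\end{document}
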